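# Boundary conditions for Dirichlet forms on von Neumann algebras and KMS weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an active main part for every completely Dirichlet form on a von Neumann algebra with a faithful normal state or semifinite trace. If the form has no killing, we determine all Dirichlet forms that dominate it. We also attach to it a boundary, which is a C\*-algebra with a flow. The semigroups sandwiched between the form and its active main part are exactly those given by KMS weights on this boundary. As an application we describe the solutions of an explosive Lindblad equation that satisfy detailed balance.

## Introduction

The heat equation on a bounded domain has many Markovian solutions, which are distinguished by their boundary conditions. Arendt and Warma [AW03] showed that, under suitable regularity assumptions, the semigroups between the Dirichlet and the Neumann semigroup come from Robin conditions, that is, from measures on the boundary.

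Keller, Lenz, Schmidt, Schwarz and Wirth [KLSSW23] extended this to regular Dirichlet forms without killing. In their work the active main part of Schmidt [Sch20] plays the role of the Neumann form. Li and Ying [LY24] treated quasi-regular and non-symmetric forms by probabilistic methods. The description of all symmetric Markovian boundary conditions by forms on a boundary goes back to Fukushima [Fuk69] and Silverstein [Sil74], see also [Pos14, KLSS19].

The same non-uniqueness occurs for open quantum systems. A Lindblad equation with unbounded coefficients has a minimal solution, which may lose mass. Bhat and Parthasarathy [BP95] began a quantum boundary theory for this situation, and further solutions can be built by reinserting the lost mass [SHW17]. Arora, Chill and Srivastava [ACS23] proved a domination criterion on standard forms of von Neumann algebras. To our knowledge, neither a Neumann form nor a classification of symmetric boundary conditions was available in this setting, even for traces.

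This article provides both. Let $M$ be a von Neumann algebra with a faithful normal state or a faithful normal semifinite trace $\varphi$, and put $\Omega=\varphi^{1/2}$. By Dirichlet forms we mean completely Dirichlet forms. Domination, written $\preceq$, refers to the completely positive order of the semigroups.

**Theorem.** *Let $Q$ be a Dirichlet form on $L^2(M)$ with semigroup $(P_t)$.*

**(A)** *Among the Dirichlet forms dominating $Q$ there is one, $Q^{(M)}$, with the smallest values and hence the largest domain. If $\varphi$ is a state, its semigroup $(P^{(M)}_t)$ is conservative.*

*Suppose now that $Q$ has no killing.*

**(B)** *The Dirichlet forms dominating $Q$ are exactly the closed forms $Q^{(M)}+q$, where $q$ is completely Markovian and vanishes on $D(Q)$.*

**(C)** *There are a canonical $*$-algebra $\mathcal A\subseteq M$, a C\*-algebra $\partial A$ with a flow, and a $*$-homomorphism $\pi\colon\mathcal A\to\partial A$ such that the following are equivalent for every $C_0$-semigroup $(R_t)$ on $L^2(M)$.*

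- *(i) $P_t\preceq R_t\preceq P^{(M)}_t$ for all $t\ge0$.*
- *(ii) $(R_t)$ is self-adjoint, and there is a KMS weight $\mu$ on $\partial A$ such that its form is the lower semicontinuous envelope of*
$$x\Omega\mapsto Q^{(M)}(x\Omega)+\mu(\pi(x^*x)),\qquad x\in\mathcal A .$$

These are Theorems 2.2, 2.6 and 4.2. Thus the Robin conditions of a quantum system are given by the equilibrium weights of its boundary. We assume no regularity, and $Q$ need not commute with the modular group. For commutative $M$, part (C) is a version of the main theorem of [KLSSW23].

The commutative arguments use cut-off functions and quasi-continuous representatives, which are not at our disposal. Instead we restore the mass lost by $P_t$ in an optimal way and let $t\to0$. There are two natural ways to restore it, and they differ by a skew information that vanishes in the commutative case. The main step, Lemma 2.5, shows that this difference disappears in the limit. For the construction of $\mathcal A$ we build on work of Vernooij and Wirth [VW23, VW26].

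Section 1 fixes notation and discusses domination. In Section 2 we prove (A) and (B). Section 3 introduces the boundary and the forms given by KMS weights. In Section 4 we prove (C) and give two applications. The appendix contains an extension lemma for weights.

## 1. Dirichlet forms on von Neumann algebras and domination

Here we collect the background that is used later. Let $H=L^2(M)$ be the standard $M$-bimodule with its self-dual cone $H_+$ and involution $\xi\mapsto\xi^*$. Inner products are antilinear in the first argument. We treat two cases together.

- **(S)** $\varphi$ is a faithful normal state and $\Omega=\varphi^{1/2}\in H_+$. We compute in Haagerup's $L^p$-spaces. The modular operator and group are $\Delta$ and $\sigma$, so that $\Delta^{1/2}(x\Omega)=\Omega x$.
- **(T)** $\varphi$ is a faithful normal semifinite trace and $H=L^2(M,\varphi)$. Then $\Omega=1$ need not lie in $H$, and $\Delta,\sigma$ are trivial. For $\eta\geq0$ we read $\langle\Omega,\eta\rangle$ as $\varphi(\eta)$.

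Put $\iota(x)=\Omega^{1/2}x\Omega^{1/2}$. Every $\xi\in H$ with $0\le\xi\le\Omega$ equals $\iota(x)$ for a unique $0\le x\le1$. A vector is *real* if $\xi=\xi^*$, and then we put $\xi\wedge\Omega=\xi-(\xi-\Omega)_+$.

### 1.1. Dirichlet forms

Quadratic forms take values in $[0,\infty]$, and $D(E)=\{E<\infty\}$ carries the form norm. For a bounded operator we write $B[\xi,\eta]=\langle\xi,B\eta\rangle$ and $B[\xi]=B[\xi,\xi]$. The symbol $\le$ between operators or forms compares these values.

Operators act entrywise on $M_n(H)=L^2(M_n(M))$. Forms act by $E((\xi_{ij}))=\sum E(\xi_{ij})$, and $\Omega$ also denotes $\Omega\otimes1$. An operator is *completely positive* if it preserves all cones $M_n(H)_+$. We write $B\preceq B'$ if $B'-B$ is completely positive.

We call $B$ *sub-Markovian* if it is self-adjoint, completely positive and preserves $\{\xi\in H\mid0\le\xi\le\Omega\}$. Then $B\iota=\iota\hat B$ for a unique normal completely positive map $\hat B$ on $M$. The maps arising in this way are the KMS-symmetric completely positive contractions. We call $m(B)=\hat B1$ the *marginal* of $B$.

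A form $E$ is *completely Markovian* if $E(\xi^*)=E(\xi)$ for all $\xi$, and $E(\xi\wedge\Omega)\le E(\xi)$ for all $n$ and all real $\xi\in M_n(H)$. If it is also closed and densely defined, it is a *Dirichlet form*.

We use the Beurling–Deny criteria [DL92, GL95, Cip97]. Let $E$ be closed, densely defined and invariant under the involution.

- Its semigroup preserves $H_+$ if and only if $E(|\xi|)\le E(\xi)$ for all real $\xi$. In that case $E(\xi_+,\xi_-)\le0$ for real $\xi\in D(E)$.
- Its semigroup is sub-Markovian if and only if $E$ is a Dirichlet form.

We also use two facts from [Sim78]. The lower semicontinuous envelope of a quadratic form is a closed quadratic form. For a monotone sequence of closed forms, the semigroups converge strongly to the semigroup of the envelope of the pointwise limit.

### 1.2. Domination

Let $Q,Q'$ be Dirichlet forms with semigroups $(P_t),(P'_t)$. We say that $Q'$ *dominates* $Q$, and write $Q\preceq Q'$, if $P_t\preceq P_t'$ for all $t$. The next criterion is a variant of those in [Ouh96] and [ACS23, Section 2].

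**Proposition 1.1.** *The following are equivalent.*

- *(i) $Q\preceq Q'$.*
- *(ii) $D(Q)\subseteq D(Q')$, and on every $M_n(H)$:*
  - *(a) if $u,v\in D(Q')$ are real and $u-v\in D(Q)$, then $u_+-v_+\in D(Q)$;*
  - *(b) $Q(\xi,\eta)\ge Q'(\xi,\eta)$ for all positive $\xi,\eta\in D(Q)$.*

*Proof.* (i)⇒(ii): For positive $\xi,\eta$ we have $(1-P_t')[\xi,\eta]\le(1-P_t)[\xi,\eta]$. Since $D(Q)$ is spanned by its positive elements, this gives the inclusion and (b). The semigroup
$$\frac12\begin{pmatrix}P_t'+P_t&P_t'-P_t\\P_t'-P_t&P_t'+P_t\end{pmatrix}$$
preserves the cone of $M_n(H)\oplus M_n(H)$. Its form domain $\{(u,v)\mid u+v\in D(Q'),\ u-v\in D(Q)\}$ is therefore stable under taking positive parts. This is (a).

(ii)⇒(i): Let $\alpha>0$ and $\eta\ge0$. Let $\xi,\zeta\geq0$ be the images of $\eta$ under the $\alpha$-resolvents of $Q$ and $Q'$. By (a) with $u=\xi-\zeta$ and $v=-\zeta$, the vector $w=(\xi-\zeta)_+$ lies in $D(Q)$. With $Q_\alpha=Q+\alpha\|\cdot\|^2$ we get
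$$Q'_\alpha(w)\le Q'_\alpha(\xi-\zeta,w)\le Q_\alpha(\xi,w)-\langle\eta,w\rangle=0 .$$
Hence $\xi\le\zeta$. The resolvents are thus ordered, and so are the semigroups. ∎

**Corollary 1.2.** *Let $Q\preceq Q''$. If a Dirichlet form $Q'$ extends $Q$ and $D(Q')\subseteq D(Q'')$, then $Q\preceq Q'$.*

*Proof.* Condition (a) is inherited from $Q''$, and (b) holds with equality. ∎

## 2. The active main part and an abstract characterization of dominating forms

We first solve the problem of this section for a single operator and then pass to semigroups.

### 2.1. Operators with a prescribed marginal

For $d\in M$ with $0\le d\le1$ define $a,k\in M_+$ by
$$\iota(a)=(\Omega d\Omega)^{1/2},\qquad k=\int_{\mathbb R}\sigma_s(d)\,\frac{ds}{\cosh2\pi s}.$$
Since the square root is operator monotone, $a$ exists and increases with $d$. Squaring the first identity and cancelling $\Omega^{1/2}$ on both sides gives $a\Omega a=\iota(d)$. Taking the Fourier transform in the second gives $\iota(k)=(\Delta^{1/4}+\Delta^{-1/4})^{-1}\iota(d)$, that is, $k\Omega+\Omega k=\iota(d)$. In case (T) simply $a=d^{1/2}$ and $k=d/2$. We put
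$$S(d)\xi=a\xi a,\qquad K(d)\xi=k\xi+\xi k .$$
Both operators are nonnegative, and $S(d)$ is sub-Markovian with marginal $d$. The map $K$ is linear in $d$, and $K(1)=S(1)=1$.

Part (a) of the next lemma is a form of Woronowicz's maximality theorem for self-polar forms [Wor74]. The kernel defining $k$ is familiar from [Par00].

**Lemma 2.1.** *Let $B$ be sub-Markovian with $m(B)\le d$.*

- *(a) $\pm B\le S(d)$. In particular, $B$ is a contraction.*
- *(b) $K(d)-B$ is a Dirichlet form. In particular, $S(d)\le K(d)$.*
- *(c) If $C$ is completely positive and $\operatorname{Re}C=B$, then for $\xi\in H$*
$$|C[\xi]|\le2\|k^{1/2}\xi\|\,\|\xi k^{1/2}\|\le K(d)[\xi].$$
- *(d) In case (S), $|B[x\Omega,\Omega x]|\le\operatorname{Re}K(d)[x\Omega,\Omega x]$ for $x\in M$.*

*Proof.* (a) First let $d$ be invertible, so that $a$ is invertible too. The operator $T=S(d)^{-1}B$ is self-adjoint for the equivalent inner product $S(d)[\cdot,\cdot]$. It preserves $\{0\le\xi\le\Omega\}$, because $B\xi\le a\Omega a$ for such $\xi$. If moreover $\langle\Omega,\xi\rangle<\infty$, then
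$$S(d)[\xi,T^{2n}\xi]\le\langle\Omega,S(d)\xi\rangle\le\langle\Omega,\xi\rangle\qquad\text{for all }n .$$
So the spectral measure of $T$ at $\xi$ is carried by $[-1,1]$. These vectors are total, and the claim follows.

For general $d$ apply this to $d+\varepsilon(1-d)$. The corresponding elements $a_\varepsilon$ decrease as $\varepsilon\downarrow0$. They converge strongly to $a$ by continuity of the square root, which in case (S) is the Powers–Størmer inequality.

(b) Since $e^{-tK(d)}\xi=e^{-tk}\xi e^{-tk}$, the Trotter formula shows that $U_t=e^{-t(K(d)-B)}$ is completely positive. Moreover,
$$\Omega-U_t\Omega=\int_0^tU_s\,\iota(d-m(B))\,ds\ge0 .$$
In case (T) this is computed in $M$, with $\hat B$ in place of $B$. Thus $U_t$ is sub-Markovian and hence contractive.

(c) Let $r>0$, $|c|=1$ and $z=\operatorname{diag}(r^{1/2},-cr^{-1/2})$. The matrix $X=\begin{pmatrix}|\xi^*|&\xi\\\xi^*&|\xi|\end{pmatrix}$ is positive, so $C[zXz^*,X]\ge0$. Together with (b) this gives
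$$2\operatorname{Re}(c\,C[\xi])\le rB[|\xi^*|]+r^{-1}B[|\xi|]\le2r\|k^{1/2}\xi\|^2+2r^{-1}\|\xi k^{1/2}\|^2 .$$
Now optimize over $c$ and $r$.

(d) For $|c|=1$ the matrices
$$X=\begin{pmatrix}\Omega&\Omega x^*\\x\Omega&x\Omega x^*\end{pmatrix},\qquad Y=\begin{pmatrix}x^*\Omega x&-\bar c\,x^*\Omega\\-c\,\Omega x&\Omega\end{pmatrix}$$
are positive. From $B[X,Y]\ge0$ and $B\Omega\le k\Omega+\Omega k$ we obtain
$$2|B[x\Omega,\Omega x]|\le\langle k\Omega+\Omega k,\,x^*\Omega x+x\Omega x^*\rangle=2\operatorname{Re}K(d)[x\Omega,\Omega x].\qquad∎$$

Taking $C=S(d)$ in (c) yields
$$\big(\|k^{1/2}\xi\|-\|\xi k^{1/2}\|\big)^2\le(K(d)-S(d))[\xi].\tag{1}$$

### 2.2. The active main part and killing

Let $Q$ be a Dirichlet form with semigroup $(P_t)$. The defect $d_t=1-m(P_t)$ increases with $t$. Let $k_t$ be the element $k$ belonging to $d_t$, and put
$$S_t=\tfrac1tS(d_t),\qquad K_t=\tfrac1tK(d_t),\qquad I_t=K_t-S_t,\qquad Q_t=\tfrac1t(1-P_t)-S_t .$$
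The same objects for a form $Q'$ carry a prime. The operator $T_t=P_t+S(d_t)$ is sub-Markovian with marginal $1$. By Lemma 2.1(b), both
$$Q_t=\tfrac1t(1-T_t)\qquad\text{and}\qquad Q_t-I_t=\tfrac1t\big(K(m(P_t))-P_t\big)\tag{2}$$
are Dirichlet forms. In particular, $0\le I_t\le Q_t\leq Q$ and $0\le S_t\le K_t\le Q$.

**Theorem 2.2.** *For every $\xi\in H$ the limit*
$$Q^{(M)}(\xi)=\lim_{t\to0}Q_t[\xi]=\sup_{t>0}Q_t[\xi]$$
*exists in $[0,\infty]$. It defines a Dirichlet form with $Q\preceq Q^{(M)}$. Every Dirichlet form $Q'$ with $Q\preceq Q'$ satisfies $Q^{(M)}\le Q'$. In case (S), $Q^{(M)}(\Omega)=0$.*

*Proof.* The operator $T_t^n-P_{nt}$ is sub-Markovian with marginal $d_{nt}$. Hence $T_t^n\le T_{nt}$ by Lemma 2.1(a). Since $1-\lambda^n\le n(1-\lambda)$ on $[-1,1]$, it follows that $Q_{nt}\le Q_t$.

So the forms $Q_{2^{-j}}$ increase to a closed form $Q^{(M)}\le Q$. Their semigroups converge strongly, and therefore $Q^{(M)}$ is a Dirichlet form. The exponential series and $P_t\preceq T_t$ give
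$$e^{-s(1-P_t)/t}\preceq e^{-sQ_t}.$$
Letting $t=2^{-j}\to0$ shows $Q\preceq Q^{(M)}$.

If $Q\preceq Q'$, then $P_t'-P_t$ is sub-Markovian with marginal at most $d_t$. Hence $P_t'\le T_t$, and $Q'\ge\frac1t(1-P'_t)\ge Q_t$ for every $t$. This proves $Q'\ge Q^{(M)}$. Applied to $Q'=Q^{(M)}$, it proves $Q^{(M)}=\sup_tQ_t$.

Now fix $s>0$ and put $n=\lfloor s/t\rfloor$. Since $S(d_{nt})\le S(d_s)$,
$$Q_t[\xi]\ge Q_{nt}[\xi]\ge\tfrac1{nt}\big(1-P_{nt}-S(d_s)\big)[\xi]\to Q_s[\xi]\qquad(t\to0).$$
So the supremum is a limit. Finally, $T_t\Omega=\Omega$ in case (S). ∎

**Definition 2.3.** We call $Q^{(M)}$ the *active main part* of $Q$. We say that $Q$ has *no killing* if $K_t[\xi]\to0$ as $t\to0$ for all $\xi\in D(Q)$.

Since $0\le K_t\le Q$, it suffices to check this on a set spanning a form core. A form without killing is extended by $Q^{(M)}$. In case (T) we have $K_t[x]=\frac1{2t}\varphi(d_t(x^*x+xx^*))$; compare the killing weight of [CS03].

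If $M$ is commutative, then $Q^{(M)}$ is the form of [Sch20, Theorem 3.19], because both have the same extremal property. In that case $K_t=S_t$, so our condition is the condition $Q^{(k)}=0$ of [KLSSW23].

**Example 2.4.** On $M_n(\mathbb C)$ with its trace let $Q(x)=\operatorname{tr}(h(x^*x+xx^*))$ with $h\ge0$. Then $d_t=1-e^{-2th}$ and
$$Q^{(M)}(x)=\|h^{1/2}x-xh^{1/2}\|_2^2 .$$
So the active main part of a pure potential is a multiple of the Wigner–Yanase skew information. In the commutative case it would be zero.

### 2.3. An abstract characterization of dominating forms

**From now on $Q$ has no killing.**

**Lemma 2.5.** *Let $Q'$ be a Dirichlet form with $Q\preceq Q'\preceq Q^{(M)}$, and let $\xi\in D(Q^{(M)})$. Then $I'_t[\xi]\to0$, and in $[0,\infty]$*
$$Q'(\xi)-Q^{(M)}(\xi)=\lim_{t\to0}S_t'[\xi]=\lim_{t\to0}K_t'[\xi]=\lim_{t\to0}\tfrac2t\|\xi\,(k_t')^{1/2}\|^2 .\tag{3}$$

*Proof.* The active main part of $Q'$ dominates $Q$, and $Q^{(M)}$ dominates $Q'$. By Theorem 2.2 the two active main parts therefore coincide. This gives the first equality in (3) and the bound $0\le I_t'\le Q^{(M)}$.

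Let $I$ be the pointwise limit of $I_t'$ on $D(Q^{(M)})$ along an ultrafilter converging to $0$. Consider $E=Q^{(M)}-\frac12I$ with domain $D(Q^{(M)})$. It is closed because $\frac12Q^{(M)}\le E\le Q^{(M)}$. On its domain it is the pointwise limit of
$$\tfrac12Q_t'+\tfrac12(Q_t'-I_t'),$$
and these are Dirichlet forms by (2). The domain is stable under $\xi\mapsto\xi\wedge\Omega$ at every matrix level. Hence $E$ is a Dirichlet form.

Since $d_t'\le d_t$, we have $I_t'\le K_t'\le K_t$, so $I$ vanishes on $D(Q)$. Thus $E$ extends $Q$, and $Q\preceq E$ by Corollary 1.2. Theorem 2.2 now gives $E\ge Q^{(M)}$, that is, $I=0$. The ultrafilter was arbitrary, so $I'_t[\xi]\to0$.

The second equality in (3) follows at once. The third follows from (1), because $tK_t'[\xi]=\|(k_t')^{1/2}\xi\|^2+\|\xi(k_t')^{1/2}\|^2$. ∎

**Theorem 2.6.** *For a closed form $Q'$ the following are equivalent.*

- *(i) $Q'$ is a Dirichlet form and $Q\preceq Q'$.*
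- *(ii) $Q'=Q^{(M)}+q$ for a completely Markovian form $q$ with $D(q)\subseteq D(Q^{(M)})$ that vanishes on $D(Q)$.*

*Proof.* (i)⇒(ii): By Theorem 2.2 we can define $q=Q'-Q^{(M)}$ on $D(Q')$. Lemma 2.1 shows that
$$q_t=K_t-\tfrac1t(P_t'-P_t)$$
is a Dirichlet form with $q_t\le2K_t$. Moreover,
$$q_t=\tfrac1t(1-P_t')-Q_t+I_t .\tag{4}$$
Lemma 2.5, applied to $Q$ itself, gives $I_t\to0$ on $D(Q^{(M)})$. Hence $q_t\to q$ on $D(Q')$. So $q$ is completely Markovian and vanishes on $D(Q)$.

(ii)⇒(i): The sum $Q'$ is completely Markovian and extends $Q$. Apply Corollary 1.2. ∎

The form $q$ lives on the space of boundary values $D(Q^{(M)})/D(Q)$. In case (S) the truncation $\xi\mapsto\xi\wedge\Omega$ passes to this quotient by Proposition 1.1. So the Markov property of $q$ is a condition on boundary values alone.

We end this section by showing that symmetry need not be assumed for sandwiched semigroups.

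**Proposition 2.7.** *A $C_0$-semigroup $(R_t)$ on $H$ with $P_t\preceq R_t\preceq P_t^{(M)}$ for all $t$ is self-adjoint. Hence it is the semigroup of a Dirichlet form.*

*Proof.* By self-duality of the cones, $R_t^*$ satisfies the same inequalities. Put $C_t=P_t^{(M)}-R_t$ and $e_t=m(\operatorname{Re}C_t)$. Then $\operatorname{Re}R_t-P_t$ is sub-Markovian with marginal at most $d_t-e_t$. Lemma 2.1(a) and (b) give
$$Q_t\le\tfrac1t(1-\operatorname{Re}R_t),\qquad K(e_t)-\operatorname{Re}C_t\le K(d_t)-(P_t^{(M)}-P_t).$$
Let $-L$ be the generator of $(R_t)$ and let $\xi\in D(L)$. The first inequality shows $\xi\in D(Q^{(M)})$. Hence
$$\tfrac1tC_t[\xi]\to\gamma=\langle\xi,L\xi\rangle-Q^{(M)}(\xi).$$
By Lemma 2.1(c), the second inequality, and (4) for $Q'=Q^{(M)}$,
$$|C_t[\xi]|-\operatorname{Re}C_t[\xi]\le\big(K(d_t)-P_t^{(M)}+P_t\big)[\xi]=o(t).$$
Thus $\gamma$ is real and $L$ is symmetric. A symmetric generator is self-adjoint. ∎

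## 3. A boundary and the Robin forms of its KMS weights

In this section we realize boundary values as elements of a C\*-algebra. We then show that each of its KMS weights yields a sandwiched form.

### 3.1. A boundary for Dirichlet forms

For conservative forms the following lemma, and the accretivity behind it, are due to Vernooij and Wirth [VW26]. We also need non-conservative forms and therefore give a proof.

**Lemma 3.1.** *Every Dirichlet form $E$ satisfies $E(\Delta^{is}\xi)\le e^{2\pi|s|}E(\xi)$. The group $(\Delta^{is})$ is strongly continuous on $D(E)$.*

*Proof.* Only case (S) needs an argument. Let $B$ be sub-Markovian and $\varepsilon>0$. Lemma 2.1(d) with $d=1$ shows that $\Delta^{1/2}$ is accretive on its core $M\Omega$ for the equivalent inner product $(1+\varepsilon-B)[\cdot,\cdot]$. Hence $Z=(\Delta^{1/2}-1)(\Delta^{1/2}+1)^{-1}$ is a contraction for this inner product.

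The function $f(z)=\big(\frac{1+z}{1-z}\big)^{2is}$ is bounded by $e^{\pi|s|}$ on the unit disc, and $f(rZ)\to\Delta^{is}$ strongly as $r\uparrow1$. Von Neumann's inequality and the limit $\varepsilon\to0$ yield
$$(1-B)[\Delta^{is}\xi]\le e^{2\pi|s|}(1-B)[\xi].$$
Apply this to the semigroup of $E$, divide by $t$ and let $t\to0$. The resulting estimate gives weak continuity on $D(E)$ and convergence of the norms as $s\to0$. Strong continuity follows. ∎

Let $\mathcal A(E)$ be the set of $\sigma$-entire $x\in M$ with $\sigma_z(x)\Omega\in D(E)$ for all $z\in\mathbb C$. For entire $x$ put $x^\flat=\sigma_{i/2}(x)^*$, so that $(x\Omega)^*=x^\flat\Omega$. It follows that $\mathcal A(E)$ is invariant under the involution and under all $\sigma_z$.

With $g_r(s)=\sqrt{r/\pi}\,e^{-rs^2}$ we define
$$\Gamma_rx=\int g_r(s)\sigma_s(x)\,ds,\qquad\Gamma_r\xi=\int g_r(s)\Delta^{is}\xi\,ds .$$
Lemma 3.1 has the following consequences for $\xi\in D(E)$.

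- $\Gamma_r\xi\to\xi$ in $D(E)$ as $r\to\infty$.
- The map $z\mapsto\Delta^{iz}\Gamma_r\xi=\int g_r(s-z)\Delta^{is}\xi\,ds$ is entire with values in $D(E)$. Its norm is $O(e^{\pi|\operatorname{Re}z|})$ on horizontal strips.
- If $\xi=x\Omega$ or $\xi=\iota(x)$ with $x\in M$, then $\Gamma_rx\in\mathcal A(E)$.

The space $D(E)\cap\iota(M)$ is dense in $H$ and invariant under the semigroup, so it is a form core. Consequently $\mathcal A(E)\Omega$ is a form core for $E$.

**Proposition 3.2.** *$\mathcal A=\mathcal A(Q^{(M)})$ is a $*$-algebra, and $\mathcal A_0=\mathcal A(Q)$ is a two-sided ideal in it.*

*Proof.* In case (T) the bounded elements in the domain of a Dirichlet form are an algebra [DL92]. In case (S) we use the following result of [VW23]: if $E$ is a Dirichlet form with $E(\Omega)=0$, and $x,y\in M$ satisfy $x\Omega,\Omega y\in D(E)$, then $x\Omega y\in D(E)$. It applies to $Q^{(M)}$. Since $\sigma_z(xy)\Omega=\sigma_z(x)\Omega\,\sigma_{z+i/2}(y)$, the space $\mathcal A$ is an algebra.

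Apply the last expression in (3) with $Q'=Q$. It shows that $\xi\in D(Q)$, $y\in M$ and $y\xi\in D(Q^{(M)})$ imply $y\xi\in D(Q)$. So $\mathcal A_0$ is a left ideal. Being self-adjoint, it is two-sided. ∎

**Definition 3.3.** Let $A$ and $A_0$ be the norm closures of $\mathcal A$ and $\mathcal A_0$. The *boundary* of $Q$ is the C\*-algebra $\partial A=A/A_0$ with the point-norm continuous flow induced by $\sigma$. The quotient map is denoted by $\pi$.

If $M$ is commutative, the spectrum of $\partial A$ is a harmonic boundary of Royden type.

### 3.2. Robin forms

A *KMS weight* on $\partial A$ is an additive, positively homogeneous, lower semicontinuous and $\sigma$-invariant map $\mu\colon(\partial A)_+\to[0,\infty]$ with $\mu(0)=0$ and
$$\mu(b^*b)=\mu\big(\sigma_{i/2}(b)\sigma_{i/2}(b)^*\big)\qquad\text{for all entire }b .$$
This is the usual notion [Kus97], except that $\mu$ need not be densely defined. In case (T) it is a lower semicontinuous trace.

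The Kadison–Schwarz inequality, invariance and lower semicontinuity give
$$\mu\big((\Gamma_rb)^*\Gamma_rb\big)\le\mu\big(\Gamma_r(b^*b)\big)\le\mu(b^*b).\tag{5}$$
So the entire elements are dense in the left ideal $\{b\mid\mu(b^*b)<\infty\}$. They are stable under the antimultiplicative map $\flat$. Hence the closure $O$ of this left ideal is a two-sided ideal. It corresponds to the open set in [KLSSW23], outside of which a Dirichlet condition is imposed.

**Definition 3.4.** For a KMS weight $\mu$ put
$$Q^c_\mu(x\Omega)=Q^{(M)}(x\Omega)+\mu(\pi(x^*x)),\qquad x\in\mathcal A,$$
and $Q_\mu^c=\infty$ outside $\mathcal A\Omega$. The *Robin form* $Q_\mu$ is the lower semicontinuous envelope of $Q^c_\mu$ on $H$. If $Q_\mu^c$ is closable, this is its closure.

**Proposition 3.5.** *$Q_\mu$ is a Dirichlet form with $Q\preceq Q_\mu\preceq Q^{(M)}$.*

*Proof.* Let $c\ge0$, with the convention $0\cdot\infty=0$. As $\mathcal A\Omega$ and $\mathcal A_0\Omega$ are cores, we have $Q^{(M)}\le Q_{c\mu}\le Q$, with equality on the left for $c=0$. The KMS condition makes $Q^c_{c\mu}$ invariant under the involution. Let $(P_t^{[c]})$ be the semigroup of $Q_{c\mu}$.

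*Step 1.* We claim that for all $c_1,\dots,c_n\ge0$ the semigroup
$$(\xi_{ij})\mapsto\big(P_t^{[(c_i+c_j)/2]}\xi_{ij}\big)\tag{6}$$
preserves $M_n(H)_+$. Its form $E$ is the envelope of $E^c(\xi)=\sum_{i,j}Q^c_{(c_i+c_j)\mu/2}(\xi_{ij})$. On $M_n(A)$ consider the invariant lower semicontinuous weight $\nu(y)=\sum_jc_j\mu(\pi(y_{jj}))$.

Let $\xi=x\Omega$ be real with $x\in M_n(\mathcal A)$. Then $x_{ji}=x_{ij}^\flat$, and the KMS condition gives
$$E^c(\xi)=Q^{(M)}(\xi)+\nu(x^*x).$$
Write $|\xi|=u\xi$ with a self-adjoint unitary $u\in M_n(M)$, and put $y=ux$. Then $y\Omega=|\xi|\in D(Q^{(M)})$ and $y^*y=x^*x$. Hence $\Gamma_ry\in M_n(\mathcal A)$, the vector $(\Gamma_ry)\Omega=\Gamma_r|\xi|$ is real, and
$$(\Gamma_ry)^*\Gamma_ry\le\Gamma_r(y^*y)=\Gamma_r(x^*x).$$
As in (5), $\nu(\Gamma_r(x^*x))\le\nu(x^*x)$. Therefore
$$E(|\xi|)\le\liminf_{r\to\infty}E^c(\Gamma_r|\xi|)\le Q^{(M)}(|\xi|)+\nu(x^*x)\le E^c(\xi).$$
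Taking real parts does not increase $E^c$, and $\xi\mapsto|\xi|$ is continuous. Thus $E(|\xi|)\le E(\xi)$ for all real $\xi$, which proves the claim.

*Step 2.* Choosing all $c_j$ equal shows that $P_t^{[c]}$ is completely positive. Fix $t>0$ and $\eta,\zeta\in M_n(H)_+$, and put $f(l)=P_t^{[l]}[\zeta,\eta]$ for $l\in\mathbb N_0$. Use (6) on $M_{2n}(H)$, with the first $n$ constants equal to $l$ and the others equal to $l+2$. Apply it to $\begin{pmatrix}\eta&\eta\\\eta&\eta\end{pmatrix}$ and pair the result with $\begin{pmatrix}\zeta&-\zeta\\-\zeta&\zeta\end{pmatrix}$. This gives
$$f(l)-2f(l+1)+f(l+2)\ge0 .$$
A bounded convex sequence is nonincreasing, so $f(1)\le f(0)$. Hence $0\preceq P_t^{[1]}\preceq P_t^{(M)}$, and in particular $Q_\mu$ is a Dirichlet form. It extends $Q$, so $Q\preceq Q_\mu$ by Corollary 1.2. ∎

## 4. A characterization of sandwiched semigroups by KMS weights

### 4.1. The main theorem

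It remains to recover a weight from a sandwiched form. The next lemma supplies invariance and lower semicontinuity. Its first part holds even though $Q'$ and $Q^{(M)}$ need not be invariant under the modular group.

**Lemma 4.1.** *Let $Q'$ be a Dirichlet form with $Q\preceq Q'\preceq Q^{(M)}$, and let $q=Q'-Q^{(M)}\colon D(Q^{(M)})\to[0,\infty]$.*

- *(a) $q(\Delta^{is}\xi)=q(\xi)$ and $q(\Gamma_r\xi)\le q(\xi)$.*
- *(b) If $x_n,x\in\mathcal A$ and $\pi(x_n)\to\pi(x)$, then $q(x\Omega)\le\liminf q(x_n\Omega)$.*

*Proof.* (a) We may assume case (S). By Lemma 3.1 it suffices to consider $\xi\in D(Q')$. For $x\in\mathcal A(Q')$, Lemma 2.1(d) gives
$$|S_t'[x\Omega,\Omega x]|\le\operatorname{Re}K_t'[x\Omega,\Omega x].$$
By (3) and polarization, both $S'_t$ and $K'_t$ converge to $q$ on $D(Q')$. Hence $q(x\Omega,\Delta^{1/2}x\Omega)$ is real. So $\Delta^{1/2}$ is symmetric with respect to $q$ on $\mathcal A(Q')\Omega$.

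Let $\xi=\Gamma_r(x\Omega)$ with $x\in\mathcal A(Q')$. By this symmetry the entire function $F(z)=q(\Delta^{i\bar z}\xi,\Delta^{iz}\xi)$ has period $i/2$. It is therefore a Laurent series in $e^{4\pi z}$. Since $F(z)=O(e^{2\pi|\operatorname{Re}z|})$, it is constant. Such vectors $\xi$ are dense in $D(Q')$, which proves invariance. The inequality follows by convexity.

(b) We first note:

($*$) If $\eta_n\to\eta$ in $H$ and $\sup Q^{(M)}(\eta_n)<\infty$, then $q(\eta)\le\liminf q(\eta_n)$.

Indeed, a subsequence on which $q$ is bounded converges weakly in $D(Q')$, and $q$ is weakly lower semicontinuous there.

Next let $\xi,\xi_n\in D(Q^{(M)})$ be real with $\pm(\xi-\xi_n)\le\varepsilon_n\Omega$, where $0<\varepsilon_n\to0$. We claim that $q(\xi)\le\liminf q(\xi_n)$. The vectors $w_n=(\xi-\varepsilon_n\Omega)_+$ converge to $\xi_+$ in $H$. They are bounded in $D(Q^{(M)})$ by the Markov property. From $w_n\xi=w_n^2+\varepsilon_nw_n\Omega$ we get
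$$K_t'[w_n,\xi]-K_t'[w_n]=\frac{\varepsilon_n}t\langle\iota(d_t'),w_n\rangle\ge S_t'[w_n,\xi-\xi_n].$$
Using $S_t'[w_n,\xi_n]\le S_t'[w_n,(\xi_n)_+]$ and $0\le S'_t\le K'_t$, we obtain
$$K_t'[w_n]\le I_t'[w_n,\xi]+S_t'[w_n,\xi_n]\le I_t'[w_n,\xi]+\tfrac12K_t'[w_n]+\tfrac12K_t'[(\xi_n)_+].$$
Rearranging and letting $t\to0$ gives $q(w_n)\le q((\xi_n)_+)$ by Lemma 2.5. Hence $q(\xi_+)\le\liminf q((\xi_n)_+)$ by ($*$). The same holds for the negative parts. Since $K'_t[\eta_+,\eta_-]=0$ for real $\eta$, formula (3) gives $q(\eta)=q(\eta_+)+q(\eta_-)$. The claim follows.

Now let $x_n,x$ be as in the statement. Changing $x_n$ by an element of $\mathcal A_0$ does not change $q(x_n\Omega)$, so we may assume $\|x_n-x\|\to0$. We have $\Gamma_r(y\Omega)=\iota(\sigma_{i/4}\Gamma_ry)$, and $\sigma_{i/4}\Gamma_r$ is bounded on $M$. So the claim applies to the real and imaginary parts of $\Gamma_r(x_n\Omega)$ and $\Gamma_r(x\Omega)$. Together with (a) it gives
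$$q(\Gamma_r(x\Omega))\le\liminf_n q(\Gamma_r(x_n\Omega))\le\liminf_n q(x_n\Omega).$$
Let $r\to\infty$ and use ($*$). ∎

**Theorem 4.2.** *Let $Q$ be a Dirichlet form without killing. For a $C_0$-semigroup $(R_t)$ on $H$ the following are equivalent.*

- *(i) $P_t\preceq R_t\preceq P_t^{(M)}$ for all $t\geq0$.*
- *(ii) $(R_t)$ is the semigroup of $Q_\mu$ for a KMS weight $\mu$ on $\partial A$.*

*In this case $\mu$ can be chosen so that $Q_\mu^c$ is closable and agrees with $Q_\mu$ on all of $\mathcal A\Omega$.*

*Proof.* (ii)⇒(i): This is Proposition 3.5.

(i)⇒(ii): By Proposition 2.7, $(R_t)$ comes from a Dirichlet form $Q'$. Let $q=Q'-Q^{(M)}$. By Lemma 4.1(b), the formula $p(\pi(x))=q(x\Omega)$ gives a well-defined lower semicontinuous function $p\colon\pi(\mathcal A)\to[0,\infty]$.

Let $x=(x_j)$ be a column and $z\neq0$ a rectangular matrix over $\mathcal A$. The last expression in (3) shows
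$$\sum_iq((zx)_i\Omega)\le\|z\|^2\sum_jq(x_j\Omega).$$
The left side is unchanged when a matrix over $\mathcal A_0$ is added to $z$. So it is at most $\sum_jq(x_j\Omega)$ whenever $\|\pi(z)\|\le1$. Furthermore, $p(b^\flat)=p(b)$ because $q(\xi^*)=q(\xi)$. Lemma 4.1(a) gives $p\circ\sigma_s=p$ and $p\circ\Gamma_r\le p$.

By Lemma A.1 there is a KMS weight $\mu$ with $\mu(\pi(x^*x))=q(x\Omega)$ for all $x\in\mathcal A$. Thus $Q_\mu^c$ is the restriction of $Q'$ to $\mathcal A\Omega$. This space contains the core $\mathcal A(Q')\Omega$, so $Q'=Q_\mu$. ∎

**Corollary 4.3.** *We have $\mathcal A\cap\ker\pi=\mathcal A_0$. Hence, for every form $q$ in Theorem 2.6 and every $x\in\mathcal A$, the value $q(x\Omega)$ depends only on $\pi(x)\in\partial A$.*

*Proof.* If $x\in\mathcal A$ and $\pi(x)=0$, then $\pi(\sigma_z(x))=0$ for all $z$. Lemma 4.1(b) with $Q'=Q$ and $x_n=0$ gives $\sigma_z(x)\Omega\in D(Q)$. ∎

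### 4.2. Applications

We first turn to Lindblad equations. Let $M=B(\mathfrak h)$ and $\varphi=\operatorname{tr}(\rho\,\cdot)$, where $\rho$ is a faithful density matrix with eigenbasis $(e_n)$. Let $G$ generate a contraction semigroup on $\mathfrak h$ and have $\operatorname{span}\{e_n\}$ as a core. Let $L_j\colon D(G)\to\mathfrak h$ satisfy $\sum_j\|L_ju\|^2=-2\operatorname{Re}\langle u,Gu\rangle$. On the space $\mathcal F$ of finite matrices in the basis $(e_n)$ put
$$\mathcal L_*(|u\rangle\langle v|)=|Gu\rangle\langle v|+|u\rangle\langle Gv|+\sum_j|L_ju\rangle\langle L_jv| .$$

A *solution* is a weak\*-continuous semigroup of normal completely positive contractions on $M$ whose predual generator extends $\mathcal L_*$. There is a minimal solution, which lies below all others on positive elements [Fag99, Chapter 3]. Applying this to matrix amplifications shows that it is also minimal in the completely positive order.

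**Corollary 4.4.** *Suppose the minimal solution is KMS-symmetric with respect to $\rho$, and let $Q$ be its form. Then $Q$ has no killing, and:*

- *(a) The KMS-symmetric solutions are exactly the semigroups of the closed forms $Q^{(M)}+q$ of Theorem 2.6. Such a solution is unital if and only if $q(\Omega)=0$.*
- *(b) In particular, there is always a unital KMS-symmetric solution, and $\rho$ is stationary for it.*
- *(c) There is only one KMS-symmetric solution if and only if the minimal solution is unital.*

*Proof.* For $y\in\mathcal F$ put $\psi=\Omega y^*\Omega\in\mathcal F$. Then $P_t[\iota(y),\iota(x)]=\operatorname{tr}(\psi\hat P_tx)$. Differentiating at $t=0$ shows $\mathcal F=\iota(\mathcal F)\subseteq D(Q)$ and
$$Q(\iota(y),\iota(x))=-\operatorname{tr}\big((\mathcal L_*\psi)x\big)\qquad\text{whenever }\iota(x)\in D(Q).$$
Since $\Omega$ is diagonal, $\mathcal F$ is stable under $\xi\mapsto\xi\wedge\Omega$ at every matrix level. So the closure $Q^0$ of $Q|_{\mathcal F}$ is a Dirichlet form. By the last formula its semigroup satisfies
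$$\tfrac d{dt}\operatorname{tr}(\psi\hat P^0_tx)=\operatorname{tr}\big((\mathcal L_*\psi)\hat P_t^0x\big),$$
so it is a solution. Minimality gives $Q\preceq Q^0$, hence $D(Q)\subseteq D(Q^0)$. Thus $\mathcal F$ is a form core for $Q$.

From $\operatorname{tr}\mathcal L_*\psi=0$ we get $\operatorname{tr}(\psi d_t)=o(t)$ for $\psi\in\mathcal F$. Therefore
$$K_t\big[|e_m\rangle\langle e_n|\big]=\tfrac1{2t}\big(\langle e_m,d_te_m\rangle+\langle e_n,d_te_n\rangle\big)\to0,$$
and $Q$ has no killing.

Every solution dominates the minimal one. Conversely, let $Q\preceq Q'$ and $0\le\psi\in\mathcal F$. Then $(\hat P'_t-\hat P_t)_*\psi$ is positive with trace at most $\operatorname{tr}(\psi d_t)=o(t)$. So $(\hat P'_t)$ is a solution. It is unital exactly when $Q'(\Omega)=0$. The assertions now follow from Theorems 2.2 and 2.6. ∎

Our second application shows that many noncommutative flows occur as boundaries.

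**Example 4.5** (AF flows). Let $\mathfrak B$ be a unital C\*-algebra with a flow $\sigma$. Assume it is the closure of an increasing union of finite-dimensional invariant unital subalgebras $\mathfrak B_k$. We construct a form whose boundary is $(\mathfrak B,\sigma)$.

The flow is inner on $\mathfrak B_k$. So we can choose faithful positive functionals $\psi_k$ on $\mathfrak B_k$ with modular group $\sigma$ and $\sum\psi_k(1)=1$. Let $M=\prod\mathfrak B_k$ and $\varphi=\sum\psi_k$. Choose $c_k$ with $c_k\psi_{k+1}(y^*y)\ge4^k\|y\|^2$ on $\mathfrak B_{k+1}$. Vectors in $H$ have the form $x\Omega$ with possibly unbounded sequences $x=(x_k)$, and we put
$$Q^N(x\Omega)=\sum_kc_k\,\psi_{k+1}\big(|x_{k+1}-x_k|^2\big).$$
Sequences of finite energy converge in norm to some $x_\infty\in\mathfrak B$, and $\|x_\infty\|$ is bounded by a multiple of the form norm. Let $Q$ be the closure of $Q^N$ on the finitely supported sequences.

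*Then $Q$ is a Dirichlet form without killing, $Q^{(M)}=Q^N$, $\partial A=\mathfrak B$ and $\pi(x)=x_\infty$.*

*Proof.* Let $p_k$ be the unit of the $k$-th factor of $M$ and $\Omega_k=p_k\Omega$. Because the modular groups agree, $V_k\colon y\Omega_k\mapsto y\Omega_{k+1}$ is completely positive, and $\psi_{k+1}=\psi_k(z_k\,\cdot)$ on $\mathfrak B_k$ with $z_k$ central. The operator $J_k=c_k(V_k+V_k^*)$ has marginal $c_k(z_kp_k+p_{k+1})$, and the $k$-th summand of $Q^N$ is $K(m(J_k))-J_k$. By Lemma 2.1(b) and scaling, $Q^N$ is a Dirichlet form. So is $Q$, since truncation preserves finite support.

The vector $\Omega_k$ lies in the domain of the generator of $Q$, and $\psi_k(d_t)/t\to Q^N(\Omega_k,\Omega)=0$. Hence $p_kd_t=o(t)$, and $Q$ has no killing.

By Proposition 1.1, $Q^N$ dominates $Q^N+\lambda\sum_{k>n}p_k$. Letting first $\lambda\to\infty$ and then $n\to\infty$ gives $Q\preceq Q^N$. Thus $Q^{(M)}\le Q^N$.

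For the converse put $B_t=\sum_{k<n}(p_kP_tp_{k+1}+p_{k+1}P_tp_k)$. Then $0\preceq B_t\preceq P_t$ and $B_t/t\to\sum_{k<n}J_k$. By (2) and Lemma 2.1(b), applied to $P_t-B_t$,
$$Q^{(M)}\ge\tfrac1t\big(K(m(P_t))-P_t\big)\ge\tfrac1t\big(K(m(B_t))-B_t\big)\to\sum_{k<n}\big(K(m(J_k))-J_k\big).$$
Hence $Q^{(M)}=Q^N$.

Finally, $\mathcal A$ consists of convergent sequences and contains the eventually constant ones. Likewise $\mathcal A_0$ consists of null sequences and contains the finitely supported ones. This identifies $\partial A$ and $\pi$. ∎

Suppose now that $\mathfrak B$ is simple. The ideal $O$ of a KMS weight is then $0$ or $\mathfrak B$. In the first case $Q_\mu=Q$ by Corollary 4.3. In the second case $\mu$ is finite, because a dense left ideal contains $1$. So the sandwiched forms other than $Q$ are exactly
$$Q^N(x\Omega)+\mu(x_\infty^*x_\infty),$$
and they correspond bijectively to the bounded KMS functionals $\mu$ on $\mathfrak B$.

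This applies to the spin algebra over $\mathbb Z^d$ with the Ising dynamics, rescaled according to the temperature. There the Robin conditions form a single ray precisely when the equilibrium state is unique.

**Remark 4.6.** The map $\mu\mapsto Q_\mu$ is not injective in general, since already in the commutative case the envelope does not see polar sets. Theorem 2.2 allows arbitrary killing, but we have not classified the dominating or sandwiched forms in that generality. We have also not treated infinite reference weights other than traces.

## Appendix A. Weights from functions on a dense subalgebra

The following lemma replaces the Riesz representation theorem in the proof of Theorem 4.2.

**Lemma A.1.** *Let $\mathfrak B$ be a C\*-algebra with a flow $\sigma$. Let $\mathcal B$ be a dense $*$-subalgebra of entire elements that is invariant under all $\sigma_z$ and $\Gamma_r$. Let $p\colon\mathcal B\to[0,\infty]$ be lower semicontinuous with $p(\lambda b)=|\lambda|^2p(b)$. Assume:*

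- *(a) $\sum_ip((zb)_i)\le\sum_jp(b_j)$ for all columns $b$ and contractive rectangular matrices $z$ over $\mathcal B$;*
- *(b) $p\circ\sigma_s=p$, $\ p\circ\Gamma_r\le p$ and $p(b^\flat)=p(b)$.*

*Then there is a KMS weight $\mu$ on $\mathfrak B$ with $\mu(b^*b)=p(b)$ for all $b\in\mathcal B$.*

*Proof.* Let $\bar p$ be the lower semicontinuous envelope of $p$ on $\mathfrak B$. It extends $p$ and is $\sigma$-invariant. By approximation it satisfies (a) over $\mathfrak B$.

Let $x,y$ be columns over $\mathfrak B$ with $x^*x\le y^*y$. The matrices $z_\varepsilon=x(y^*y+\varepsilon)^{-1}y^*$ are contractions, and $\|x-z_\varepsilon y\|^2\le\varepsilon/4$. Hence
$$\sum_i\bar p(x_i)\le\sum_j\bar p(y_j).$$
Applying this in both directions when $x^*x=y^*y$ shows that $\mu(b^*b)=\bar p(b)$ is well defined and additive. It is homogeneous and invariant. It is lower semicontinuous because $\mu(b)=\bar p(b^{1/2})$.

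Let $b\in\mathfrak B$ be entire, and choose $b_n\in\mathcal B$ with $b_n\to b$ and $p(b_n)\to\bar p(b)$. Then $(\Gamma_rb_n)^\flat\to\Gamma_r(b^\flat)$, so (b) gives $\bar p(\Gamma_r(b^\flat))\le\bar p(b)$. Letting $r\to\infty$ yields $\bar p(b^\flat)\le\bar p(b)$. Since $b^{\flat\flat}=b$, equality holds, and this is the KMS condition. ∎
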